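# A Note on Onsager's Integral in Four Dimensions and the Partition Function of the Eight-Vertex Model

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

> The four-dimensional Onsager integral is evaluated at its inner van Hove point, where it equals $2L'(f,0)$ for the newform $f$ of weight 4 and level 12. The closed-form evaluation of an eight-vertex partition function is extended from free fermions to every rational crossing ratio. At irrational ratios the free energy is shown to satisfy no algebraic differential equation in the spectral parameter.

## Introduction

Onsager [1] gave the partition function per site of the square Ising lattice as a double integral,
$$\ln\kappa_O=\ln2+\frac1{8\pi^2}\int_{[0,2\pi]^2}d^2\theta\,\ln[\cosh2K_1\cosh2K_2-\sinh2K_1\cos\theta_1-\sinh2K_2\cos\theta_2].\tag1$$
A hypergeometric form for the isotropic case reached print much later, in number theory [2] and in physics [3]. With
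$$Z_n(\alpha,\beta)=\frac1{(2\pi)^n}\int_{[0,2\pi]^n}d^n\theta\,\ln\Big|\alpha-\beta\sum_{j=1}^n\cos\theta_j\Big|$$
it reads
$$Z_2(1,x)=-\tfrac12x^2\,{}_4F_3(1,1,\tfrac32,\tfrac32;2,2,2;4x^2),\qquad |x|\le\tfrac12.\tag2$$

Recently Glasser [4] reduced $Z_n$, outside the band $|\alpha|<n|\beta|$, to a single Bessel integral (see also [5]). He applied (2) to the free-fermion eight-vertex model of Li et al. [6] and left higher dimensions open.

For $n=3$ there is a ${}_5F_4$ form [7], and the van Hove values are $L$-values of weight 3 [8]. For $n=4$ the only evaluation I have found in the literature is $Z_4(0,2)=7\zeta(3)/2\pi^2$, which follows from Smyth's formula [9]. The recently announced evaluations for $n=5,6$ also concern $\alpha=0$ (see [10]). Papanikolas, Rogers and Samart [11] evaluated a body-centred four-dimensional integral and proposed the family $Z_4(\alpha,2)$ for further study.

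This note advances both parts of [4]. The first result is a closed form in four dimensions with $\alpha\ne0$.

**Theorem 1.** *Let $f=Q+3Q^3-18Q^5+8Q^7+\cdots$ be the newform of weight 4 and level 12. Then*
$$Z_4(4,2)=\frac{108}{\pi^4}L(f,4)=2L'(f,0).$$

This number is the Mahler measure of $4+\sum_{j=1}^4(x_j+x_j^{-1})$. After the shift $\theta_4\to\theta_4+\pi$ it is also the logarithm of the absolute determinant, per site, of the massless lattice wave operator in $3+1$ dimensions.

The second result, Theorem 2 below, removes the free-fermion restriction for Baxter's zero-field eight-vertex model. At every rational crossing ratio the partition function is an algebraic function times a rational power of $\kappa_O$. Baxter [12] observed that the critical singularity becomes logarithmic when the reciprocal of this ratio is an even integer, and disappears when it is odd. He also found an elementary formula in one special case [13]. Related reductions of the elliptic gamma function appear in [14]. I have not found the general statement elsewhere.

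## Calculation

### A. Four dimensions

The proof uses the density of planar random walks [15,16] and a change of variable due to Rogers and Zudilin [17], which was also used in [11].

**Reduction to one integral.** Write $\sum_je^{i\theta_j}=Re^{i\phi}$. The phase $\phi$ is uniform and independent of $R$, whose density we call $p_n$. Since $\sum_j\cos\theta_j=R\cos\phi$, Jensen's formula gives, for every $\alpha\ge0$,
$$Z_n(\alpha,2)=\int_0^np_n(R)\ln R\,dR+\int_0^{\alpha/2}p_n(R)\operatorname{arccosh}\frac{\alpha}{2R}\,dR.\tag3$$
For $n=4$ the first term is $7\zeta(3)/2\pi^2$ [9].

**Modular variables.** For $y>0$ put
$$Q=e^{-2\pi y},\qquad D=Q\frac{d}{dQ},\qquad \eta_m=Q^{m/24}\prod_{n\ge1}(1-Q^{mn}).$$
It is known ([15], in the form given in [16]) that
$$R=8\left(\frac{\eta_1\eta_3\eta_4\eta_{12}}{\eta_2^2\eta_6^2}\right)^3\quad\text{implies}\quad p_4(R)=\frac{12y}{\pi}\,\frac{\eta_2^4\eta_6^4}{\eta_1\eta_3\eta_4\eta_{12}}.\tag4$$

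The function $u(y)=\ln(\eta_1/\sqrt2\,\eta_4)$ is increasing, and the transformation law of $\eta$ gives $u(1/4y)=-u(y)$. Let $U=u(y)+u(3y)$. The elliptic moduli with nome $Q$ are
$$k=4\eta_1^4\eta_4^8/\eta_2^{12},\qquad k'=\eta_1^8\eta_4^4/\eta_2^{12}.$$
If $l,l'$ are those with nome $Q^3$, then $\sqrt{kl}=\frac R4e^{-U}$ and $\sqrt{k'l'}=\frac R4e^{U}$. Legendre's modular equation $\sqrt{kl}+\sqrt{k'l'}=1$ [18] therefore becomes
$$\cosh U=2/R.\tag5$$
As $y$ runs from $y_0=1/\sqrt{12}$ to infinity, $U$ increases from 0 and $R$ decreases from 2 to 0.

Let $V_m$ be the operator $y\to my$, and define
$$P=\sum_{n\ge1}\sigma_{-1}(n)Q^n,\qquad S=\sum_{n\ge1}\sigma_1(n)Q^n=\frac{1-E_2}{24},\qquad T=\sum_{n\ge1}\sigma_3(n)Q^n=\frac{E_4-1}{240},$$
$$\mathcal V=(1-V_2)(1-16V_2)(1-9V_3).$$
The operator $\mathcal V$ multiplies Dirichlet series by
$$\nu(s)=(1-2^{-s})(1-2^{4-s})(1-3^{2-s}).$$
Write $M_w$ for the modular forms of weight $w$ on $\Gamma_0(12)$. By Sturm's bound, two elements of $M_4$ that agree through $Q^8$ are equal.

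From (4), $p_4(R)\,dR=-96\,y\,\Phi\,dy$, where $\Phi$ is the product of the following two elements of $M_2$:
$$\Big(\frac{\eta_1\eta_3\eta_4\eta_{12}}{\eta_2\eta_6}\Big)^2=Q-2Q^2+Q^3-4Q^4+6Q^5-2Q^6+8Q^7-8Q^8+\cdots,$$
$$2D\ln R=\tfrac14(1-2V_2)^2(1+3V_3)E_2=1-6Q+6Q^2-42Q^3+6Q^4-36Q^5+42Q^6-48Q^7+\cdots.$$
The product begins
$$Q-8Q^2+19Q^3-64Q^4+126Q^5-152Q^6+344Q^7-512Q^8,$$
so $\Phi=\mathcal VT$. The transformation law of $E_4$ now gives $\Phi(1/12y)=-144y^4\Phi(y)$. In particular, $\Phi$ decays exponentially at both ends.

Since $u(3y)=-u(1/12y)$, the substitution $y\to1/12y$ turns $\int_{y_0}^\infty y\,\Phi\,u(3y)\,dy$ into $\int_0^{y_0}y\,\Phi\,u(y)\,dy$. Hence (3) and (5) give
$$Z_4(4,2)=\frac{7\zeta(3)}{2\pi^2}+96J,\qquad J=\int_0^\infty y\,\Phi(y)\,u(y)\,dy.\tag6$$

**Exchange of Eisenstein series.** In $J$ we insert
$$u(y)=-u(1/4y)=\tfrac12\ln2-\frac{\pi}{16y}+P(1/4y)-P(1/y).$$
For all $s$,
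$$\int_0^\infty y^{s-1}\Phi\,dy=\Gamma(s)(2\pi)^{-s}\zeta(s)\zeta(s-3)\nu(s).$$
This vanishes at $s=2$ and equals $-7\zeta(3)/8\pi^3$ at $s=1$. The two elementary terms thus contribute $7\zeta(3)/128\pi^2$ to $J$.

For the other two terms we use, for $m,n>0$,
$$\int_0^\infty y\,T(my)P(1/ny)\,dy=\int_0^\infty y\,S(my)S(1/ny)\,dy.\tag7$$
To prove (7), expand the left integrand as
$$y\sum_{a,b,c,d\ge1}a^3c^{-1}\exp[-2\pi(abmy+cd/ny)]$$
and substitute $y\to cy/a$ in each term. The terms are positive and the integral is finite, so the interchange is justified.

Put $\Psi=\mathcal VS$ and $B=\frac58+S(y)-16S(4y)$. The transformation law of $E_2$ is
$$S(y)=\frac1{24y^2}-\frac1{4\pi y}+\frac1{24}-\frac{S(1/y)}{y^2}.$$
It shows that $\Psi$ and $B$ are $O(1/y)$ as $y\to0$, and that
$$S(1/4y)-S(1/y)=y^2B-\frac{3y}{4\pi}.$$
Moreover
$$\int_0^\infty y^2\Psi\,dy=2(2\pi)^{-3}\zeta(3)\zeta(2)\nu(3)=-\frac{7\zeta(3)}{288\pi}.$$
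Collecting terms,
$$J=\frac{7\zeta(3)}{96\pi^2}+\int_0^\infty y^3\Psi B\,dy.\tag8$$

**The last integral.** Since $mV_mE_2-E_2\in M_2$ for $m\mid12$, we can write
$$\Psi=-\tfrac7{24}E_2+\Psi_0,\qquad B=\tfrac18E_2+B_0,\qquad \Psi_0,B_0\in M_2.$$
Modulo $M_4$ we have $DE_2\equiv E_2^2/12$, $D\Psi_0\equiv E_2\Psi_0/6$ and $DB_0\equiv E_2B_0/6$. Consequently
$$W=\Psi B+\tfrac74DB-\tfrac34D\Psi\in M_4.$$

Let $g=(\eta_1\eta_2\eta_3\eta_6)^2$ be the weight 4 newform of level 6, and put
$$g^*=(1-16V_2)g,\qquad \Xi=(1-V_2)(1-16V_2)(1-81V_3)T.$$
Both belong to $M_4$. The table lists the coefficients of $Q^n$. All constant terms vanish except that of $B$, which is $5/8$.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $\Psi$ | 1 | −14 | −5 | −28 | 6 | 70 | 8 | −56 |
| $B$ | 1 | 3 | 4 | −9 | 6 | 12 | 8 | −33 |
| $8W$ | 13 | 190 | 145 | −316 | −594 | −890 | 80 | 1144 |
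| $f$ | 1 | 0 | 3 | 0 | −18 | 0 | 8 | 0 |
| $g^*$ | 1 | −18 | −3 | 36 | 6 | 54 | −16 | −72 |
| $\Xi$ | 1 | −8 | −53 | −64 | 126 | 424 | 344 | −512 |

Thus $W=3f-\frac{51}{40}g^*-\frac1{10}\Xi$, that is,
$$\Psi B=3f-\tfrac{51}{40}g^*-\tfrac1{10}\Xi-\tfrac74DB+\tfrac34D\Psi.$$

The Mellin transform of $\Psi B$ is holomorphic for $\operatorname{Re}s>2$. We compute it termwise for large $s$ and continue to $s=4$. At that point:

- The Dirichlet series of $g^*$ vanishes, because of the factor $1-2^{4-s}$.
- That of $\Xi$ vanishes, because the double zero of $(1-2^{4-s})(1-3^{4-s})$ outweighs the pole of $\zeta(s-3)$.
- Those of $DB$ and $D\Psi$ equal $\frac34\zeta(2)\zeta(3)$ and $-\frac7{12}\zeta(2)\zeta(3)$, respectively.

Therefore
$$\int_0^\infty y^3\Psi B\,dy=\frac6{(2\pi)^4}\Big[3L(f,4)-\tfrac74\zeta(2)\zeta(3)\Big]=\frac{9L(f,4)}{8\pi^4}-\frac{7\zeta(3)}{64\pi^2}.$$
When this is put into (8) and (6), the multiples of $\zeta(3)$ cancel and leave $108L(f,4)/\pi^4$. The functional equation of $L(f,s)$ has sign $+1$ and gives $L'(f,0)=54L(f,4)/\pi^4$. This proves Theorem 1. ∎

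### B. The eight-vertex model

Let $\kappa$ be the partition function per site for positive weights $a,b,c,d$. Linear symmetries reduce the non-critical case to $c>a+b+d$. We take as given Baxter's solution in this regime [12], which is as follows.

Let $k$ now be the modulus with nome $q=e^{-2\tau}$, and put $\operatorname{sh}u=-i\operatorname{sn}(2i\mathbf K(k)u/\pi,k)$. For $\tau>\lambda>|v|$,
$$a:b:c:d=\operatorname{sh}\tfrac{\lambda-v}2:\operatorname{sh}\tfrac{\lambda+v}2:\operatorname{sh}\lambda:k\operatorname{sh}\lambda\operatorname{sh}\tfrac{\lambda-v}2\operatorname{sh}\tfrac{\lambda+v}2,\tag9$$
$$\ln\frac\kappa c=\mathcal F(\tau,\lambda,v)=\sum_{m\ge1}\frac{2\sinh^2m(\tau-\lambda)\,(\cosh m\lambda-\cosh mv)}{m\sinh2m\tau\,\cosh m\lambda}.\tag{10}$$
The series converges for $|\operatorname{Re}v|<3\lambda$. Two combinations of the weights are independent of $v$:
$$\gamma^2=\frac{cd}{ab}=k\operatorname{sh}^2\lambda,\qquad \Delta=\frac{a^2+b^2-c^2-d^2}{2(ab+cd)}=-\frac{\sqrt{(1+\gamma^2/k)(1+k\gamma^2)}}{1+\gamma^2}.\tag{11}$$

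The *crossing ratio* $\lambda/\tau$ is Baxter's $\mu/\pi$. The value $1/2$ is the free-fermion case $ab=cd$, where [12]
$$\mathcal F(2\lambda,\lambda,v)=\ln\kappa_O-K_1-K_2,\qquad e^{2K_1}=c/b,\quad e^{2K_2}=c/a.\tag{12}$$

For a fixed rational crossing ratio, call a function *algebraic* if it is algebraic over $\mathbb C(k,\operatorname{sh}v)$. Since $\operatorname{sh}(\lambda/2)$ is then a division value, (9) and (11) show that this is the same as being algebraic in the ratios of the weights. Those ratios lie on an algebraic surface, and these surfaces are dense in the space of weights.

**Theorem 2.** *If $\lambda/\tau$ is rational, write it as $r/s$ in lowest terms and put $h=\lambda/r$.*

*(i) If $s$ is odd, then $\kappa/c$ is algebraic.*

*(ii) If $s$ is even, then $\kappa/c$ is not algebraic. For an integer $j$ with $|v-2jh|\le h$,*
$$\ln\frac\kappa c=\ln A+\varepsilon\,\mathcal F(2h,h,v-2jh),\qquad\varepsilon=\frac{2(-1)^{j+(r-1)/2}}{rs}.\tag{13}$$
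*Here $A$ is algebraic, and the last term is Onsager's function (12) with $e^{2K_1}$ and $e^{2K_2}$ algebraic. In the isotropic case $a=b$,*
$$\ln\frac\kappa c=\ln A_0-\frac{(-1)^{(r-1)/2}}{8rs}\,k_*^2\;{}_4F_3(1,1,\tfrac32,\tfrac32;2,2,2;k_*^2),\tag{14}$$
*where $A_0$ is algebraic and $k_*$ is the modulus with nome $q^{1/(2s)}$.*

*(iii) If $\lambda/\tau$ is irrational, then $\mathcal F$ satisfies no algebraic differential equation in $v$.*

**Proof of (i) and (ii).** Put $\varepsilon=j=0$ when $s$ is odd. Define
$$w_{r,s}(t)=\frac{2\sinh^2(s-r)t}{\sinh2st\,\cosh rt},$$
$$H(t,z)=w_{r,s}(t)(\cosh rt-\cosh z)-\varepsilon\,w_{1,2}(t)\big(\cosh t-\cosh(z-2jt)\big).$$
By (10), the function $\ln A$ in (13) is $\sum_mH(mh,mv)/m$. We must show that its exponential is algebraic.

Every pole of $H$ in $t$ is a zero of $\sinh2rst$. A double pole of $w_{r,s}$ requires a common zero of $\sinh2st$ and $\cosh rt$. As $r$ and $s$ are coprime, this happens only for $r$ odd and $t\in i\pi/2+i\pi\mathbb Z$. If $s$ is also odd, the numerator cancels the pole. If $s$ is even, then
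$$w_{r,s}(i\pi/2+\delta)=\frac{i(-1)^{(r-1)/2}}{rs\,\delta^2}+O(1),\qquad w_{r,s}(t+i\pi)=-w_{r,s}(t).$$
The choice of $\varepsilon$ makes these double poles cancel in $H$.

Hence $H\sinh2rst$ is a Laurent polynomial in $e^t$ and $e^z$ with rational coefficients. It is even under $(t,z)\to(-t,-z)$, so
$$H(t,z)\sinh2rst=\sum_i\rho_i\cosh(n_it+l_iz),\qquad \rho_i\in\mathbb Q\setminus\{0\},\quad n_i\in\mathbb Z,\quad l_i\in\{0,1\},\tag{15}$$
with the pairs $\pm(n_i,l_i)$ distinct. The left side vanishes to fourth order at the origin. Its constant and quadratic terms give
$$\sum_{l_i=0}\rho_i=\sum_{l_i=1}\rho_i=\sum_{l_i=1}\rho_in_i=\sum_i\rho_in_i^2=0.\tag{16}$$

Put $u_i=n_ih+l_iv$. On the open interval where $|v|<3rh$ and (for even $s$) $|v-2jh|<3h$, the quantity $H(mh,mv)$ tends to zero as $m\to\infty$. For all but finitely many $v$ the $|u_i|$ are distinct, so (15) forces $|u_i|<2rsh$. Since each $u_i$ is affine in $v$, this bound holds on the whole interval.

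For a nome $p=e^{-\xi}$ let
$$\Theta(u)=\prod_{n\ge1}(1-p^{2n-1}e^u)(1-p^{2n-1}e^{-u}),\qquad -\ln\Theta(u)=\sum_{m\ge1}\frac{\cosh mu}{m\sinh m\xi}\quad(|u|<\xi).\tag{17}$$
Taking $\xi=2rsh$, so that $p=q^r$, we obtain the finite product
$$A=\prod_i\Theta(u_i)^{-\rho_i}.\tag{18}$$

Let $\ell$ be the modulus with nome $p$, and let $\Sigma(u)=\operatorname{sn}(i\mathbf K(\ell)u/\pi,\ell)$. Jacobi's addition formula [18] is
$$\frac{\Theta(u+u')\Theta(u-u')\Theta(0)^2}{\Theta(u)^2\Theta(u')^2}=1-\ell^2\Sigma(u)^2\Sigma(u')^2.\tag{19}$$
The period lattices of $\Sigma$ and $\operatorname{sh}$ are commensurable, and $h$ is a rational multiple of a period. By the transformation theory of elliptic functions, $\ell$, $\Sigma(nh)$ and $\Sigma(nh+v)$ are therefore algebraic.

Write $\equiv$ for equality up to a nonzero algebraic factor. Induction on $n$ in (19), with $u'=h$, gives
$$\Theta(nh)\equiv\Theta(0)X^{n^2}\quad(|n|<2rs),\qquad\Theta(nh+v)\equiv\Theta(v)X^{n^2}Y^n,$$
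where $X=\Theta(h)/\Theta(0)$ and $Y=\Theta(h+v)/(X\Theta(v))$. Substitute these into a power of (18) that clears the denominators of the $\rho_i$. By (16), the powers of $\Theta(0)$, $\Theta(v)$, $X$ and $Y$ all cancel. Hence $A$ is algebraic, which proves (i) and (13). The same commensurability shows that the Ising weights in (13) are algebraic.

At $v=0$ take $j=0$, so that $K_1=K_2=K$. For the Ising model in (13), formula (11) reads $\sinh^22K=(1+k_0)/(2\sqrt{k_0})$, where $k_0$ has nome $e^{-4h}$. Two Landen transformations show that $2\sinh2K/\cosh^22K$ is the modulus $k_*$ with nome $e^{-h}$. By (1) and (12),
$$\mathcal F(2h,h,0)=\ln(1+e^{-4K})+\tfrac12Z_2(1,k_*/2),$$
and (2) gives (14).

Finally, if $\kappa/c$ were algebraic, then $\exp Z_2(1,k_*/2)$ would be algebraic in $k_*$. So would
$$k_*\frac{d}{dk_*}Z_2(1,k_*/2)=1-\frac2\pi\mathbf K(k_*).$$
This is impossible, since $\mathbf K$ has a logarithmic singularity. ∎

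**Proof of (iii).** We follow Hölder's argument for the gamma function, in the form used in difference Galois theory [19]. Fix $\tau$ and $\lambda$, and take $p=q$ in (17). Then (10) gives, near $v=0$,
$$\mathcal F(v+\lambda)+\mathcal F(v-\lambda)=\text{const}+\ln\frac{\Theta(v+2\tau-2\lambda)\,\Theta(v-2\tau+2\lambda)}{\Theta(v)^2}.$$
The derivative $E(v)$ of the right side belongs to the field $\mathcal E$ of elliptic functions with periods $4\tau$ and $2\pi i$. Modulo periods, its poles are exactly $2\tau$ and $\pm2\lambda$.

Let $\sigma$ be the shift $v\to v+2\lambda$. Then $\psi(v)=\mathcal F'(v-\lambda)$ continues meromorphically to the plane and satisfies $\psi^\sigma=E-\psi$. Because $\lambda/\tau$ is irrational, $\sigma$ fixes only the constants in $\mathcal E$.

Suppose that $\psi,\dots,\psi^{(n)}$ are algebraically dependent over $\mathcal E$, with $n$ minimal. Their relations form a principal ideal. Choose a generator $C(Y_0,\dots,Y_n)$, of degree $N$, in which one monomial of degree $N$ has coefficient 1. Applying $\sigma$ gives another relation of the same degree, so
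$$C^\sigma(E-Y_0,\dots,E^{(n)}-Y_n)=(-1)^NC(Y_0,\dots,Y_n).$$

Differentiate this identity $N-1$ times in the $Y_i$, leaving one factor of the chosen monomial. We obtain a nonconstant affine form $\Lambda=\sum_ic_iY_i-\omega$ over $\mathcal E$ with
$$\Lambda^\sigma(E-Y_0,\dots,E^{(n)}-Y_n)=-\Lambda(Y_0,\dots,Y_n).$$
Comparing coefficients, the $c_i$ are constants, not all zero, and
$$\sum_ic_iE^{(i)}(v)=\omega(v+2\lambda)+\omega(v).\tag{20}$$

The points $v_m=2\tau+2m\lambda$, $m\in\mathbb Z$, are pairwise incongruent, and none is congruent to $\pm2\lambda$. The left side of (20) thus has a pole at exactly one of them. It follows that $\omega$ has poles at a finite nonempty set of the $v_m$, with least index $m_-$ and greatest index $m_+$. But then the right side has poles at both $v_{m_--1}$ and $v_{m_+}$, a contradiction. ∎

## Discussion

Formula (14) carries the hypergeometric evaluation from $r/s=1/2$, which gives the integral treated in [4], to a dense set of interacting models. The factor $A$ is found from the polynomial division (15), and for $r=1$ it is easily written in the weights. In that case $h=\lambda$ and $p=q$. Set
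$$G_n(v)=\frac{\Theta(v+nh)\Theta(v-nh)}{\Theta(v+h)\Theta(v-h)}.$$
By (9), (19) and the addition theorem for sn,
$$\frac{G_n(v)}{G_n(h)}=1+\frac dc\,k\operatorname{sh}\tfrac{(n+1)h}2\operatorname{sh}\tfrac{(n-1)h}2.$$
We also use the identity $k\operatorname{sh}u\operatorname{sh}(\tau-u)=1$.

For $\lambda/\tau=1/3$, the polynomial (15) is $2(\cosh3t-\cosh t)(\cosh t-\cosh z)$. Hence $\kappa/c=G_3(v)/G_3(h)$, that is, $\kappa=c+d$. This recovers Baxter's special case [13].

For $\lambda/\tau=1/4$, the polynomial is $(\cosh5t+\cosh3t-2\cosh t)(\cosh t-\cosh z)$. Hence $A^2=(1+\gamma d/c)(1+d/\gamma c)$. The condition on the weights is $k\operatorname{sh}^22\lambda=1$, which by (11) is
$$(c^2+d^2-a^2-b^2)\sqrt{abcd}=a^2b^2-c^2d^2.$$
On this surface the interacting model has the partition function
$$\kappa^2=\Big[c^2+d^2+(ab+cd)\sqrt{cd/ab}\,\Big]\,e^{-K_1-K_2}\,\kappa_O(K_1,K_2),$$
where $K_1$ and $K_2$ are given by (9) and (12) with $\tau$ halved.

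Functions satisfying algebraic differential equations are closed under algebraic operations and composition. They include sn, exp, ln and every ${}_pF_q$ with fixed parameters. Part (iii) therefore excludes any finite formula in the weights built from these functions on a surface of irrational crossing ratio. It makes no claim about the isotropic curve alone. Theorem 1 concerns a single point in four dimensions, and I have no analogue of it for $n\ge5$.
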